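\documentclass[reqno]{amsart}
\usepackage[scale=0.75, centering, headheight=14pt]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[citecolor=blue,colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\di}{\mathop{}\!\mathrm{d}}
\newcommand{\Dsym}{\nabla_{\mathrm{sym}}}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Commutator estimates via an energy inequality]{Commutator estimates in transport equations via a weighted energy inequality}
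\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the estimate of Bru\`e, Colombo, De Philippis and Johansson for the Ambrosio-Trevisan commutator, in the full range of exponents and with a constant independent of the dimension. Square functions, Calder\'on-Zygmund theory and interpolation are replaced by one weighted energy inequality for the heat equation. The same inequality gives their estimate for the DiPerna-Lions commutator without quantitative differentiation.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The theory of DiPerna-Lions \cite{DPL89} and Ambrosio \cite{A04} for the transport equation
\begin{equation}\label{Tr}
\partial_t u+b\cdot\nabla u=0,\qquad \dv b=0\qquad\text{in }[0,T]\times\R^d
\tag{Tr}
\end{equation}
rests on the fact that smoothing almost commutes with $b\cdot\nabla$, even if $b$ is only weakly differentiable. For a kernel $k$, the error is
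\begin{equation}\label{eq:commutator}
[b\cdot\nabla,k\ast]u\coloneqq b\cdot\nabla(k\ast u)-\dv\big(k\ast(bu)\big).
\end{equation}
A mollifier at scale $\eps$ produces the DiPerna-Lions commutator $R^\eps(b,u)$, and the heat kernel at time $\eps$ produces the commutator $C^\eps(b,u)$ of Ambrosio and Trevisan \cite{AT14}; see Section~\ref{sec:commutators}.

Bru\`e, Colombo, De Philippis and Johansson \cite[Theorem 1.1]{BCDJ26} recently showed that $C^\eps(b,u)$, tested against a fixed function, is integrable with respect to $\di\eps/\eps$. The aim of this note is a simpler proof of their theorem, which we obtain in the following form.

\begin{theorem}\label{thm:main}
Let $p\in(1,\infty]$ and $q,r\in(1,\infty)$, with $\frac1p+\frac1q+\frac1r=1$. If $b\in W^{1,p}(\R^d;\R^d)$ is divergence-free, $u\in L^q(\R^d)$ and $\phi\in L^r(\R^d)$, then
\begin{equation}\label{eq:main}
\int_0^\infty\abs{\int_{\R^d}C^\eps(b,u)\phi\di x}\frac{\di\eps}{\eps}
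\le C\max\{q,r\}^2\norm{\Dsym b}_{L^p}\norm{u}_{L^q}\norm{\phi}_{L^r}.
\end{equation}
\end{theorem}

Here $\Dsym b=\frac12(\nabla b+\nabla b^T)$. The letter $C$ stands for an absolute constant unless parameters are displayed.

The proof in \cite{BCDJ26} starts from an identity of \cite{AT14}, bounds a Hilbert-type integral operator by Marcinkiewicz interpolation, and concludes with the $L^q$ and $L^r$ bounds for the square function $(\int_0^\infty|\nabla P_sf|^2\di s)^{1/2}$ of the heat semigroup $P_s$. These bounds are the deep step, and for exponents other than $2$ they are quoted from Calder\'on-Zygmund theory. We keep only the identity. The rest of our proof is integration by parts and the inequalities of Jensen and Cauchy-Schwarz. It involves no square function, maximal function, interpolation or Fourier transform, and it is given in full in Proposition~\ref{prop:AT} and Subsection~\ref{subsec:main}.

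Theorem~\ref{thm:main} controls the growth along \eqref{Tr} of the quantity
\[
[f]_{\log}^2\coloneqq\int_0^1\norm{P_\eps f-f}_{L^2}^2\frac{\di\eps}{\eps}\in[0,\infty].
\]
This is \cite[Theorem 1.2]{BCDJ26}. We include a deduction that works directly with weak solutions, by which we mean weakly continuous curves $t\mapsto u(t)$ such that
\begin{equation}\label{eq:weak}
\int_{\R^d}u(t)\psi\di x=\int_{\R^d}u(0)\psi\di x+\int_0^t\int_{\R^d}u\,b\cdot\nabla\psi\di x\di\tau
\qquad\text{for all }t\in[0,T],\ \psi\in C_c^\infty(\R^d).
\end{equation}

\begin{theorem}\label{thm:log}
Let $p,q,r$ be as in Theorem~\ref{thm:main} and let $b\in L^1([0,T];W^{1,p}(\R^d;\R^d))$ be divergence-free. Every weak solution $u\in L^\infty([0,T];L^q\cap L^r(\R^d))$ of \eqref{Tr} satisfies, for all $t\in[0,T]$,
\[
[u(t)]_{\log}^2\le[u(0)]_{\log}^2+C\max\{q,r\}^2\norm{\Dsym b}_{L^1_tL^p_x}\norm{u}_{L^\infty_tL^q_x}\norm{u}_{L^\infty_tL^r_x}.
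\]
\end{theorem}

Logarithmic estimates for \eqref{Tr} go back to the Lagrangian work of Crippa and De Lellis \cite{CDL08}, which is based on maximal functions; see also \cite{BN21}. On the Eulerian side, L\'eger \cite{L18} and Huysmans and Said \cite{HS24} use the Christ-Journ\'e type bounds of \cite{SSS19}, while Meyer and Seis \cite{MS24} use Littlewood-Paley theory.

For $R^\eps$, the estimate \eqref{eq:DL2} below is proved in \cite[Theorem 1.3]{BCDJ26} by a second method, based on Dorronsoro's theorem. Our energy inequality covers this case too.

\begin{theorem}\label{thm:DL}
Let $p,q\in(1,\infty)$ be conjugate exponents, let $b\in W^{1,p}(\R^d;\R^d)$ be divergence-free, and let $R^\eps$ be defined by a radial mollifier $\varphi\in C_c^\infty(B_1)$. For $u,\phi\in L^{2q}(\R^d)$,
\begin{equation}\label{eq:DL1}
\int_0^\infty\abs{\int_{\R^d}R^\eps(b,u)\phi\di x}\frac{\di\eps}{\eps}
\le C(d,p,\varphi)\norm{\Dsym b}_{L^p}\norm{u}_{L^{2q}}\norm{\phi}_{L^{2q}}.
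\end{equation}
Consequently, for $u,\phi\in L^q\cap L^\infty(\R^d)$,
\begin{equation}\label{eq:DL2}
\left(\int_0^\infty\abs{\int_{\R^d}R^\eps(b,u)\phi\di x}^2\frac{\di\eps}{\eps}\right)^{1/2}
\le C(d,p,\varphi)\norm{\nabla b}_{L^p}\big(\norm{u}_{L^q}\norm{\phi}_{L^\infty}+\norm{u}_{L^\infty}\norm{\phi}_{L^q}\big).
\end{equation}
\end{theorem}

\begin{remark}
A bound like \eqref{eq:DL1}, with the absolute value outside the integral in $\eps$, is derived in \cite{HS24} from \cite{SSS19}. We do not treat the Hardy space endpoint considered in the appendix of \cite{BCDJ26}.
\end{remark}

We close the introduction with the idea of the proof and its origins. After the identity of \cite{AT14}, one has to bound
\[
\int_0^\infty\int_{\R^d}h\,|\nabla P_{\theta\eps}u|\,|\nabla P_{(1-\theta)\eps}\phi|\di x\di\eps,\qquad h=|\Dsym b|,
\]
by an integrable function of $\theta\in(0,1)$. Controlling such integrals by a quantity that decreases along the heat flow is the Bellman function method \cite{NT96,PV02}. The closest results are the trilinear embeddings of Kova\v{c} and \v{S}kreb \cite{KS18} and of Carbonaro, Dragi\v{c}evi\'c, Kova\v{c} and \v{S}kreb \cite{CDKS23}, which build on a function of three variables defined by six different formulas. There the factor $h$ evolves too, and the constants depend on the ellipticity, which for us degenerates as $\theta\to0,1$. We borrow the shape of our energy, a square times a power, from the function of Nazarov and Treil \cite{NT96}. The dissipation of $\int(P_tw)^m$ and the inequality $|\nabla P_{2t}f|^2\le P_t|\nabla P_tf|^2$ are classical devices from Stein's approach to square functions \cite{S70}.

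Two choices make the argument short. First, we dominate $h$, $u$ and $\phi$ by powers of a single function $w$ before running the flow, so that one formula for the energy suffices. Second, we use the weight $P_tw+\lambda^{-1}P_{\lambda t}w$, in which the factor $\lambda^{-1}$ cancels the speed of the second term. This weight compares two different times at an integrable cost, a task usually left to the maximal function.

\section{The two commutators}\label{sec:commutators}

Let $p,q,r$ and $b$ be as in Theorem~\ref{thm:main}. All functions are real-valued, and integrals without a specified domain are over $\R^d$. If $k$ is an even Schwartz function, \eqref{eq:commutator} gives
\begin{equation}\label{eq:form}
\int\phi\,[b\cdot\nabla,k\ast]u\di x=\int b\cdot\big(\phi\,(\nabla k\ast u)+u\,(\nabla k\ast\phi)\big)\di x.
\end{equation}
This expression is symmetric in $(u,\phi)$ and continuous on $L^q\times L^r$. By Fatou's lemma, it is therefore enough to prove \eqref{eq:main} and \eqref{eq:DL1} for $u,\phi\in C_c^\infty(\R^d)$.

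\subsection{The commutator of DiPerna and Lions}
With $\varphi_\eps(x)=\eps^{-d}\varphi(x/\eps)$, we set $R^\eps(b,u)\coloneqq[b\cdot\nabla,\varphi_\eps\ast]u$, that is,
\[
R^\eps(b,u)(x)=\int u(x-y)\,\big(b(x)-b(x-y)\big)\cdot\nabla\varphi_\eps(y)\di y.
\]
Since $\norm{b-b(\cdot-y)}_{L^p}\le|y|\norm{\nabla b}_{L^p}$, H\"older's inequality yields the uniform bound of \cite{DPL89},
\begin{equation}\label{eq:uniform}
\abs{\int R^\eps(b,u)\phi\di x}\le C(\varphi)\norm{\nabla b}_{L^p}\norm{u}_{L^q}\norm{\phi}_{L^r}.
\end{equation}

\subsection{The commutator of Ambrosio and Trevisan}
Let $G_s(x)=(4\pi s)^{-d/2}e^{-|x|^2/4s}$ and $C^\eps(b,u)\coloneqq[b\cdot\nabla,G_\eps\ast]u$. We abbreviate the heat flow of a function $f$ by
\[
f_s\coloneqq P_sf=G_s\ast f.
\]
The next identity is from \cite[Lemma 5.8]{AT14}. We recall its proof.

\begin{proposition}\label{prop:AT}
For $u,\phi\in C_c^\infty(\R^d)$,
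\begin{equation}\label{eq:AT}
\frac1\eps\int C^\eps(b,u)\phi\di x=2\int_0^1\int\Dsym b\,\nabla u_{\theta\eps}\cdot\nabla\phi_{(1-\theta)\eps}\di x\di\theta.
\end{equation}
\end{proposition}

\begin{proof}
For Schwartz functions $f,g$ we have
$\Delta f\,\nabla g+\Delta g\,\nabla f=\dv(\nabla f\otimes\nabla g+\nabla g\otimes\nabla f)-\nabla(\nabla f\cdot\nabla g)$.
As $\dv b=0$, integration by parts gives
\begin{equation}\label{eq:parts}
\int b\cdot(g\,\nabla\Delta f-\Delta g\,\nabla f)\di x=-\int b\cdot(\Delta f\,\nabla g+\Delta g\,\nabla f)\di x=2\int\Dsym b\,\nabla f\cdot\nabla g\di x.
\end{equation}
For $f=u_s$ and $g=\phi_{\eps-s}$, the left-hand side is $\frac{\di}{\di s}\int\phi_{\eps-s}\,b\cdot\nabla u_s\di x$. Integrate over $s\in(0,\eps)$ and substitute $s=\theta\eps$.
\end{proof}

\section{Estimates and regularity via a weighted energy inequality}

\subsection{Proof of Theorem~\ref{thm:main}}\label{subsec:main}

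\begin{lemma}[Weighted energy inequality]\label{lemma:energy}
Let $1<m\le2$ and $m\le q<\infty$, and assume that $\alpha\coloneqq m(1-\frac2q)\le1$. Let $w\ge0$ be bounded, compactly supported and not a.e.\ zero, and let $|f|^q\le w^m$. Then, for every $\lambda\ge1$,
\begin{equation}\label{eq:energy}
\int_0^\infty\int\big(w_t+\lambda^{-1}w_{\lambda t}\big)^\alpha|\nabla f_t|^2\di x\di t\le\frac{28}{m-1}\int w^m\di x.
\end{equation}
\end{lemma}

\begin{proof}
Set $W=w_t+\lambda^{-1}w_{\lambda t}>0$. Then $\partial_tW=\dv J$ with $J=\nabla w_t+\nabla w_{\lambda t}$, and both $|\nabla W|$ and $|J|$ are at most $g\coloneqq|\nabla w_t|+|\nabla w_{\lambda t}|$. Since $m\le q$, we have $|\alpha|\le1$, and Jensen's inequality gives $|f_t|\le w_t^{m/q}\le W^{m/q}$. Hence
\begin{equation}\label{eq:domination}
W^\alpha f_t^2\le W^m.
\end{equation}
Integrating by parts, and then using $4XY\le X^2+4Y^2$ and \eqref{eq:domination}, we find
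\begin{align*}
\frac{\di}{\di t}\int W^\alpha f_t^2\di x
&=\int\Big(-2W^\alpha|\nabla f_t|^2-2\alpha W^{\alpha-1}f_t\nabla f_t\cdot(\nabla W+J)+\alpha(1-\alpha)W^{\alpha-2}f_t^2\,\nabla W\cdot J\Big)\di x\\
&\le\int\Big(-2W^\alpha|\nabla f_t|^2+4W^{\alpha-1}|f_t||\nabla f_t|\,g+2W^{\alpha-2}f_t^2g^2\Big)\di x\\
&\le-\int W^\alpha|\nabla f_t|^2\di x+6\int W^{m-2}g^2\di x.
\end{align*}
Since $-1<m-2\le0$, the factor $W^{m-2}$ is bounded both by $w_t^{m-2}$ and by $\lambda w_{\lambda t}^{m-2}$. Thus
\[
\int W^{m-2}g^2\di x\le2\int\Big(w_t^{m-2}|\nabla w_t|^2+\lambda w_{\lambda t}^{m-2}|\nabla w_{\lambda t}|^2\Big)\di x
=-\frac{2}{m(m-1)}\frac{\di}{\di t}\int\big(w_t^m+w_{\lambda t}^m\big)\di x.
\]
Altogether,
\[
\int W^\alpha|\nabla f_t|^2\di x\le-E'(t),\qquad
E(t)\coloneqq\int\Big(W^\alpha f_t^2+\frac{12}{m(m-1)}\big(w_t^m+w_{\lambda t}^m\big)\Big)\di x.
\]
By \eqref{eq:domination} and $\norm{w_s}_{L^m}\le\norm{w}_{L^m}$, we have $0\le E(t)\le(4+\frac{24}{m-1})\int w^m\di x$ for all $t>0$. Integration in $t$ gives \eqref{eq:energy}.

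To justify the computation, let $t$ vary in a compact subset of $(0,\infty)$. As the data have compact support, differentiating the heat kernel shows that each derivative of $w_t$, $w_{\lambda t}$, $f_t$ is bounded by a polynomial in $|x|$ times $w_t$, $w_{\lambda t}$, $w_t^{m/q}$ respectively. So all integrands and boundary terms are bounded by a polynomial times $W^m$, which has Gaussian decay.
\end{proof}

To produce the weight in \eqref{eq:energy}, we move half of the heat flow from the function to its coefficient. By Jensen's inequality, $|\nabla f_{2t}|^2\le P_t|\nabla f_t|^2$ and $P_t(V^\alpha)\le(P_tV)^\alpha$ for $V\ge0$ and $0\le\alpha\le1$. Since $P_t$ is symmetric,
\begin{equation}\label{eq:jensen}
\int V^\alpha|\nabla f_{2t}|^2\di x\le\int(P_tV)^\alpha|\nabla f_t|^2\di x\qquad\text{for }0\le\alpha\le1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By the symmetry of \eqref{eq:form} we may assume $q\le r$, so that $r\ge2$. In view of \eqref{eq:AT} and of homogeneity, it suffices to show that
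\begin{equation}\label{eq:goal}
\int_0^1I(\theta)\di\theta\le Cr^2,\qquad
I(\theta)\coloneqq\int_0^\infty\int h\,|\nabla u_{\theta\eps}|\,|\nabla\phi_{(1-\theta)\eps}|\di x\di\eps,
\end{equation}
whenever $h\ge0$, $u,\phi\in C_c^\infty(\R^d)$ and $\norm{h}_{L^p}=\norm{u}_{L^q}=\norm{\phi}_{L^r}=1$. By monotone convergence we may take $h$ bounded with compact support. Set
\begin{equation}\label{eq:choices}
m=\frac{r}{r-1},\qquad w=\big(h^p+|u|^q+|\phi|^r\big)^{1/m},\qquad\alpha=m\Big(1-\frac2q\Big),\qquad\beta=m\Big(1-\frac2r\Big),
\end{equation}
omitting the term $h^p$ if $p=\infty$. Then
\[
1<m\le\min\{2,q\},\qquad\alpha\le\beta=2-m\in[0,1),\qquad\alpha+\beta=\frac{2m}{p},\qquad\int w^m\di x\le3.
\]
So Lemma~\ref{lemma:energy} applies to $(u,q,\alpha)$ and to $(\phi,r,\beta)$, and the right-hand side of \eqref{eq:energy} is at most $K\coloneqq84(r-1)$.

Fix $\theta\in(0,1)$ and let $V=w+w_{\theta\eps}>0$. We have $h^2\le V^{\alpha+\beta}$, also when $p=\infty$. By the Cauchy-Schwarz inequality,
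\[
I(\theta)^2\le
\underbrace{\int_0^\infty\int V^\alpha|\nabla u_{\theta\eps}|^2\di x\di\eps}_{=:A}\ \cdot\
\underbrace{\int_0^\infty\int V^\beta|\nabla\phi_{(1-\theta)\eps}|^2\di x\di\eps}_{=:B}.
\]
In $B$ we substitute $(1-\theta)\eps=2t$. Then $P_tV=w_t+w_{\lambda t}\le\lambda(w_t+\lambda^{-1}w_{\lambda t})$ with $\lambda=\frac{1+\theta}{1-\theta}$, so \eqref{eq:jensen} and \eqref{eq:energy} give
\[
B\le\frac{2}{1-\theta}\,\lambda^\beta K\le\frac{4K}{(1-\theta)^{1+\beta}}.
\]
If $\alpha\ge0$, the same argument with $\theta\eps=2t$ and $\lambda=3$ gives $A\le6K/\theta$. If $\alpha<0$, we substitute $\theta\eps=t$ and note that $V^\alpha\le w_t^\alpha\le2(2w_t)^\alpha$, so \eqref{eq:energy} with $\lambda=1$ gives $A\le2K/\theta$. In both cases, since $\beta<1$,
\[
\int_0^1I(\theta)\di\theta\le5K\int_0^1\theta^{-\frac12}(1-\theta)^{-\frac{1+\beta}{2}}\di\theta\le\frac{CK}{1-\beta}=CK(r-1).
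\]
This proves \eqref{eq:goal}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:log}}

As in \cite{BCDJ26}, we write the energy balance for $P_\eps u-u$. An extra factor $P_\delta$ lets us do so without approximating $b$ or the initial datum.

\begin{proof}[Proof of Theorem~\ref{thm:log}]
Fix $t$ and, recalling \eqref{eq:form}, define
\[
c(\eps)\coloneqq\int_0^t\int C^\eps(b,u)\,u\di x\di\tau=2\int_0^t\int u\,b\cdot(\nabla G_\eps\ast u)\di x\di\tau.
\]
This function is continuous on $(0,\infty)$, and by Theorem~\ref{thm:main}
\[
M\coloneqq\int_0^\infty|c(\eps)|\frac{\di\eps}{\eps}\le C\max\{q,r\}^2\norm{\Dsym b}_{L^1_tL^p_x}\norm{u}_{L^\infty_tL^q_x}\norm{u}_{L^\infty_tL^r_x}.
\]
In particular, $c(2\delta_n)\to0$ along some sequence $\delta_n\to0$.

The operator $Q=P_\delta(P_\eps-\mathrm{Id})$ is the convolution with an even Schwartz function. By density, the translates of this function are admissible in \eqref{eq:weak}. Hence $Qu$ is absolutely continuous in time at each point $x$, and
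\[
|Qu(t)|^2=|Qu(0)|^2-2\int_0^tQu\,\dv Q(bu)\di\tau.
\]
The last integrand is in $L^1([0,t]\times\R^d)$, because $u\in L^\infty_tL^r_x$ and $bu\in L^1_tL^{r/(r-1)}_x$. We integrate in $x$ and use $-\int Qu\,\dv Q(bu)\di x=\int u\,b\cdot\nabla Q^2u\di x$ to obtain, as an identity in $[0,\infty]$,
\[
\norm{Qu(t)}_{L^2}^2=\norm{Qu(0)}_{L^2}^2+c(2\delta+2\eps)-2c(2\delta+\eps)+c(2\delta).
\]
Let $\delta=\delta_n\to0$. By Fatou's lemma on the left and the contractivity of $P_\delta$ in $L^2$ on the right,
\[
\norm{P_\eps u(t)-u(t)}_{L^2}^2\le\norm{P_\eps u(0)-u(0)}_{L^2}^2+c(2\eps)-2c(\eps).
\]
Integration against $\di\eps/\eps$ on $(0,1)$ gives $[u(t)]_{\log}^2\le[u(0)]_{\log}^2+3M$.
\end{proof}

\section{Estimates for radial mollifiers}

\subsection{A commutator identity}
The identity \eqref{eq:AT} has a counterpart for every radial mollifier. To state it we use the parabolic scale $\sqrt\eps$.

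\begin{proposition}\label{prop:radial}
There is $\Gamma\in C_c^\infty(\R^{2d})$, depending only on $\varphi$, such that for $u,\phi\in C_c^\infty(\R^d)$
\begin{equation}\label{eq:radial}
\int R^{\sqrt\eps}(b,u)\phi\di x
=2\int_0^\eps\int_{\R^{3d}}\Gamma(y,z)\,\Dsym b(x)\,\nabla u(x-\sqrt s\,y)\cdot\nabla\phi(x-\sqrt{\eps-s}\,z)\di y\di z\di x\di s.
\end{equation}
\end{proposition}

\begin{proof}
Write $\hat f(\xi)=\int fe^{-ix\cdot\xi}\di x$. As $\varphi$ is radial, $\hat\varphi(\xi)=F(|\xi|^2)$ for the entire function $F$ defined by $F(\rho^2)=\int\varphi(x)\cos(\rho x_1)\di x$. The function
\[
-F'(\rho^2)=\frac1{2\rho}\int x_1\varphi(x)\sin(\rho x_1)\di x
\]
decreases rapidly for real $\rho$ and is bounded by $C(\varphi)e^{|\im\rho|}$ for complex $\rho$. If $\zeta\in\mathbb C^{2d}$ and $\rho^2=\sum_j\zeta_j^2$, then
$2|\im\rho|^2=|\rho^2|-\re\rho^2\le|\zeta|^2-\re\rho^2=2|\im\zeta|^2$.
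By the Paley-Wiener-Schwartz theorem \cite[Theorem 7.3.1]{H90}, an entire function that is $O(e^{|\im\zeta|})$ is the Fourier transform of a distribution supported in the closed unit ball. Therefore
\[
\hat\Gamma(\xi,\eta)\coloneqq-F'(|\xi|^2+|\eta|^2)
\]
defines a compactly supported $\Gamma$, which is smooth because $\hat\Gamma$ decreases rapidly.

Consider the Schwartz function
\[
U(x,x')=\int_0^\eps\int_{\R^{2d}}\Gamma(y,z)\,u(x-\sqrt s\,y)\,\phi(x'-\sqrt{\eps-s}\,z)\di y\di z\di s.
\]
Its Fourier transform is $-\hat u(\xi)\hat\phi(\eta)\int_0^\eps F'(s|\xi|^2+(\eps-s)|\eta|^2)\di s$. Multiplying by $|\eta|^2-|\xi|^2$ gives $\hat u(\xi)\hat\phi(\eta)\big(F(\eps|\xi|^2)-F(\eps|\eta|^2)\big)$, so
\[
(\Delta_x-\Delta_{x'})U=(\varphi_{\sqrt\eps}\ast u)(x)\,\phi(x')-u(x)\,(\varphi_{\sqrt\eps}\ast\phi)(x').
\]
Thus \eqref{eq:radial} is the equality
\[
\int b(x)\cdot\big[\nabla_x(\Delta_x-\Delta_{x'})U\big](x,x)\di x=2\sum_{i,j}\int(\Dsym b)_{ij}(x)\,\big[\partial_{x_i}\partial_{x'_j}U\big](x,x)\di x.
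\]
With a product $f(x)g(x')$ in place of $U$, this is \eqref{eq:parts}. Such products span a dense subspace of $\mathcal S(\R^{2d})$, so it holds for $U$ as well.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:DL}}
We bound the right-hand side of \eqref{eq:radial} in terms of the heat flows of $u$ and $\phi$, and then apply Lemma~\ref{lemma:energy}.

\begin{proof}[Proof of Theorem~\ref{thm:DL}]
Let $u,\phi\in C_c^\infty(\R^d)$. The function $v=\int_0^\infty e^{-\sigma}u_{\sigma s}\di\sigma$ solves $v-s\Delta v=u$, so that
\[
\nabla u(x-\sqrt s\,y)=(1-\Delta_y)\big[\nabla v(x-\sqrt s\,y)\big].
\]
We treat $\phi$ in the same way and integrate by parts in $y$ and $z$ in \eqref{eq:radial}. Since $\Gamma\in C_c^\infty$, we have $|(1-\Delta_y)(1-\Delta_z)\Gamma|\le C(d,\varphi)G_1(y)G_1(z)$. With $h=|\Dsym b|$ and $s=\theta\eps$, this gives
\[
\frac1\eps\abs{\int R^{\sqrt\eps}(b,u)\phi\di x}\le C(d,\varphi)\int_0^1\int h\,(H_{\theta\eps}u)(H_{(1-\theta)\eps}\phi)\di x\di\theta,
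\qquad H_sf\coloneqq\int_0^\infty e^{-\sigma}P_s|\nabla f_{\sigma s}|\di\sigma.
\]
We integrate in $\eps$ and use the Cauchy-Schwarz inequality. As $\int_0^1(\theta(1-\theta))^{-1/2}\di\theta=\pi$, the left-hand side of \eqref{eq:DL1} is at most $C(d,\varphi)N(u)N(\phi)$, where
\[
N(f)^2\coloneqq\int_0^\infty\int h\,(H_sf)^2\di x\di s.
\]

As before, it suffices to show $N(u),N(\phi)\le C(p)$ when $h\ge0$ is bounded with compact support and $\norm{h}_{L^p}=\norm{u}_{L^{2q}}=\norm{\phi}_{L^{2q}}=1$. Take $m$, $w$, $\beta$ and $K$ as in the proof of Theorem~\ref{thm:main}, for the exponents $(p,2q,2q)$. Now $\alpha=\beta=m/p$, so $h\le w^\beta$ and $P_sh\le w_s^\beta$. Fix $\sigma>0$, substitute $\sigma s=2t$ and put $\lambda=1+2/\sigma$. By Jensen's inequality, \eqref{eq:jensen} and \eqref{eq:energy},
\begin{align*}
\int_0^\infty\int h\,\big(P_s|\nabla u_{\sigma s}|\big)^2\di x\di s
&\le\int_0^\infty\int w_s^\beta|\nabla u_{\sigma s}|^2\di x\di s\\
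&\le\frac2\sigma\int_0^\infty\int w_{\lambda t}^\beta|\nabla u_t|^2\di x\di t\le\lambda^{1+\beta}K.
\end{align*}
Minkowski's inequality gives $N(u)\le\sqrt K\int_0^\infty e^{-\sigma}(1+2/\sigma)^{\frac{1+\beta}2}\di\sigma$, which is finite because $\beta<1$. The same bound holds for $N(\phi)$, and \eqref{eq:DL1} follows.

Finally, we multiply \eqref{eq:DL1} by \eqref{eq:uniform}, taken with exponents $(p,2q,2q)$. This bounds the left-hand side of \eqref{eq:DL2} by $C(d,p,\varphi)\norm{\nabla b}_{L^p}\norm{u}_{L^{2q}}\norm{\phi}_{L^{2q}}$, and
\[
\norm{u}_{L^{2q}}\norm{\phi}_{L^{2q}}\le\big(\norm{u}_{L^q}\norm{u}_{L^\infty}\norm{\phi}_{L^q}\norm{\phi}_{L^\infty}\big)^{1/2}
\le\norm{u}_{L^q}\norm{\phi}_{L^\infty}+\norm{u}_{L^\infty}\norm{\phi}_{L^q}.\qedhere
\]
\end{proof}

\end{document}
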